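\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal U}
\newcommand{\G}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\lb}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Eigenelements of the Aggregation-Fragmentation Equation:\\
a Short Proof without Truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Doumic and Gabriel on the eigenelements
$(\lb,\U,\phi)$ of the aggregation-fragmentation equation, under its original assumptions.
The problem is written as an integral equation with a bounded kernel. One application of
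Schauder's theorem gives $\lb>0$ and $\U$. The kernel is then compared with $\tau\U$, and
$\phi$ follows from Fatou's lemma. No coefficient is regularized, the domain is not truncated,
and no spectral theory is used. We also show by examples that three points of the original
statement need a proviso.
\end{abstract}

\noindent{\bf AMS Class. No.} 45C05, 45K05, 47H10, 92D25

\section{Introduction}

Cells and protein polymers are two instances of populations whose members grow and split.
Suppose that an individual of size $x$ grows at speed $\tau(x)$ and breaks in two at rate
$\beta(x)$, and let $\kappa(\cdot,y)$ be the law of the size of a fragment when the parent has
size $y$. The Malthus parameter $\lb$, the stable size distribution $\U$ and the reproductive
value $\phi$ are defined by the following problem on $\R^+=[0,\infty)$:
\begin{equation}\label{eq:eigen}
\left\{\begin{array}{l}
\displaystyle (\tau\U)'(x)+(\lb+\beta(x))\U(x)=2\int_x^\infty\beta(y)\kappa(x,y)\U(y)\,dy,\\[3mm]
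\displaystyle \tau\U(0)=0,\qquad \U\ge0,\qquad\int_0^\infty\U=1,\\[3mm]
\displaystyle -\tau(x)\phi'(x)+(\lb+\beta(x))\phi(x)=2\beta(x)K\phi(x),\\[2mm]
\displaystyle \phi\ge0,\qquad\int_0^\infty\phi\,\U=1,
\end{array}\right.
\end{equation}
where $Kf(y):=\int f(z)\,\kappa(dz,y)$. These eigenelements govern the large time behaviour of
the population, through the General Relative Entropy principle \cite{MMP}.

As in \cite{DG}, the direct equation and its boundary condition mean that $\U\in L^1(\R^+)$ and
\begin{equation}\label{eq:weak}
-\int\tau\U\varphi'+\lb\int\U\varphi=\int\beta\U\,(2K\varphi-\varphi)
\qquad\forall\varphi\in C_c^\infty([0,\infty)),
\end{equation}
with absolutely convergent integrals. The function $\phi$ is sought in $W^{1,1}_{loc}(0,\infty)$
and satisfies its equation almost everywhere. The value $\phi(0)$, which matters only if $\kappa$
charges the origin, is understood as $\liminf_{x\to0}\phi(x)$.

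\medskip

After the works \cite{PR,M} on particular growth rates, Doumic and Gabriel \cite{DG} solved
\eqref{eq:eigen} for measurable coefficients, measure-valued kernels, and growth rates which may
degenerate at the origin. They apply the Krein--Rutman theorem to a mollified problem on a
bounded interval, with a modified growth rate and an artificial influx. They then remove these
approximations by means of five uniform estimates and a maximum principle.

Several other methods have appeared since. Ca\~nizo, Gabriel and Yolda\c s \cite{CGY} still
obtain $\phi$ by truncation and the Krein--Rutman theorem, and deduce $\U$ from Harris's theorem.
Villemonais and Watson \cite{VW} use quasi-stationary distributions. Both papers prove a spectral
gap, so they have to exclude cases covered by \cite{DG}, such as equal mitosis with $\tau(x)=x$.
The Feynman--Kac approach of \cite{BW,B} is carried out for bounded fragmentation rates. The
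Krein--Rutman theories for semigroups of \cite{MS,FGM} are applied to more regular coefficients.
To our knowledge, the original proof is the only one that covers the full set of assumptions.

The purpose of this note is to give a direct proof in that generality.

\begin{theorem}[Existence and Uniqueness]\label{th}
Assume \eqref{as:kappa}--\eqref{as:inf} below. Problem \eqref{eq:eigen} has a solution
$(\lb,\U,\phi)$ such that $\lb>0$ and
\begin{gather*}
x^\al\tau\U\in L^p(\R^+)\quad\forall\al\ge-\gamma,\ \forall p\in[1,\infty],\qquad\qquad
x^\al\tau\U\in BV(0,\infty)\quad\forall\al\ge0,\\
\frac{\phi}{1+x^2}\in L^\infty(\R^+),\qquad\qquad
\frac{\tau\phi'}{(1+\beta)(1+x^2)}\in L^\infty(\R^+).
\end{gather*}
Moreover:
\begin{enumerate}
\item[(a)] $x^\al\tau\U\in W^{1,1}(\R^+)$ for all $\al\ge0$ if and only if the right-hand side of
the direct equation, which is a priori a measure, has a density on $(0,\infty)$. This holds in
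particular if $\kappa$ has a density or is self-similar.
\item[(b)] If $\beta\in L^\infty_{loc}(\R^+)$, then $\tau\phi'\in L^\infty_{loc}(\R^+)$ and
$\phi\in W^{1,\infty}_{loc}(0,\infty)$.
\item[(c)] It is the only solution for which $\phi$ is bounded near $0$. It is also the only one
for which $\int x^2\beta\U<\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite[Theorem 1]{DG}, the regularity in (a) and (b) and the uniqueness are stated with no
proviso. Read literally, each of these three assertions fails for some admissible coefficients
(Section \ref{se:examples}). So the provisos come from the problem and not from the method. The
other conclusions are those of \cite{DG}, with the exponent $2$ in place of an unspecified $k$ in
the bound on $\phi$.
\end{remark}

We start by integrating along characteristics, which gives the operator that maps one generation
to the next, discounted at rate $\lb$. This reduction is classical \cite{H,D,CCF,GM}, and one
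usually goes on to study the spectral radius of the operator. We choose instead a discount rate
\emph{for each distribution}, in such a way that its mass is preserved. The resulting nonlinear
map has an explicit invariant set, and no bound on $\lb$ is needed.

The other ingredients have known sources. Proving Perron--Frobenius results by a fixed point
theorem is an old idea, and invariant sets defined by moments are used for fragmentation in
\cite{EMR}. The weights $1+x^k$, and the use of the smallness of $\int\beta/\tau$ near the origin,
come from \cite{PR,DG}. Inequality \eqref{eq:DF} is of Doeblin--Fortet type \cite{DF}. Lemma
\ref{lm:simple} is a standard Markov chain argument, and a discrete form of the entropy method of
\cite{MMP}. No result from these papers is used in the proof.

Section \ref{se:coef} lists the assumptions and gives the examples. Section \ref{se:proof}
contains the whole proof of Theorem \ref{th}, and Section \ref{se:concl} some comments. The
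computations for one example are in the Appendix.

\section{Coefficients}\label{se:coef}

\subsection{Assumptions}

The assumptions are those of \cite{DG}. For $y>0$, $\kappa(\cdot,y)$ is a nonnegative measure on
$[0,y]$ which depends measurably on $y$. Changing it for a null set of $y$, we may take this
dependence to be Borel. For some constant $c<1/2$,
\begin{equation}\label{as:kappa}
\int\kappa(dz,y)=1,\qquad\int z\,\kappa(dz,y)=\frac y2,\qquad\int z^2\kappa(dz,y)\le c\,y^2.
\end{equation}
Let $\mathcal P$ be the set of functions $f\ge0$ such that, for some $\nu$, one has
$x^{-\nu}\le f(x)\le x^\nu$ for all large $x$. Let $L^1_0$ be the set of functions integrable on
some interval $(0,a)$. For some $\al_0,b\ge0$, the rates satisfy
\begin{gather}
\beta,\tau\in\mathcal P,\qquad\beta\in L^1_{loc}(0,\infty),\qquad
x^{\al_0}\tau\in L^\infty_{loc}(\R^+),\qquad 1/\tau\in L^\infty_{loc}(0,\infty),\label{as:rates}\\
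\operatorname{Supp}\beta=[b,\infty).\label{as:supp}
\end{gather}
The behaviour at small sizes is controlled, for some $C_0\ge1$ and $\gamma\ge0$, by
\begin{equation}\label{as:zero}
\kappa([0,x],y)\le\min\Bigl(1,C_0\Bigl(\frac xy\Bigr)^\gamma\Bigr),\qquad
\frac{x^\gamma}{\tau}\in L^1_0,\qquad\frac\beta\tau\in L^1_0,
\end{equation}
and the behaviour at large sizes by
\begin{equation}\label{as:inf}
\lim_{x\to\infty}\frac{x\beta(x)}{\tau(x)}=+\infty.
\end{equation}

\subsection{Examples}\label{se:examples}

The usual kernels are self-similar, that is $Kf(y)=\int_{[0,1]}f(ty)\,\kappa_0(dt)$. Equal mitosis
is the case $\kappa_0=\delta_{1/2}$. The three examples below satisfy
\eqref{as:kappa}--\eqref{as:inf} with $b=0$ and $\gamma=1$. They explain the provisos in Theorem
\ref{th} and play no part in its proof. In the first two, $(\lb,\U,\phi)$ is the solution built in
Section \ref{se:proof}. By (c), no other solution can satisfy a bound $\phi\le C(1+x^k)$.

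\medskip\noindent{\bf First example: $\tau\U$ may jump.}
Take $\tau=\beta=1$. Let $\kappa(\cdot,y)=\frac12(\delta_1+\delta_{y-1})$ for $y\in[2,3]$, and
$\kappa(\cdot,y)=\delta_{y/2}$ otherwise. The right-hand side of the direct equation has an atom at
$x=1$, of mass $\int_2^3\U$, which is positive by Lemma \ref{lm:pos}. Hence $\tau\U\notin W^{1,1}$.

\medskip\noindent{\bf Second example: $\tau\phi'$ may be locally unbounded.}
Take $\tau=1$, equal mitosis, and
\[\beta(x)=1+\one_{x<1}\sum_{j\ge2}2^{-j}|x-1/j|^{-1/2}.\]
By Section \ref{se:dual}, $\phi$ is continuous and positive on $[0,\infty)$, so
$\phi(x)-2\phi(x/2)\le-\phi(0)/2$ for small $x$. Therefore
$\phi'(x)=\lb\phi(x)+\beta(x)(\phi(x)-2\phi(x/2))$ is essentially unbounded near $1/j$ for all
large $j$.

\medskip\noindent{\bf Third example: there may be a second solution.}
The Appendix gives rates $\tau,\beta$, smooth on $(0,\infty)$, for which \eqref{eq:eigen} with equal
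mitosis has a further solution, whose dual eigenfunction is a multiple of $xe^{1/x}$. This
function belongs to $W^{1,\infty}_{loc}(0,\infty)$.

\section{Proof of the main theorem}\label{se:proof}

We first put the problem in integral form. We then construct $(\lb,\U)$, estimate $\U$, construct
$\phi$, and prove uniqueness. Apart from basic integration theory, we use two classical results.
\begin{itemize}
\item \emph{Schauder's theorem.} A continuous map from a nonempty closed convex subset of a Banach
space into a compact part of that subset has a fixed point.
\item \emph{The Dunford--Pettis theorem}, in the following case. Let $m$ be a locally finite
measure on $\R^+$. A uniformly bounded sequence $(v_j)$ with $\sup_j\int_R^\infty|v_j|\,dm\to0$
as $R\to\infty$ has a weakly convergent subsequence in $L^1(m)$.
\end{itemize}

\subsection{Preliminary lemmas}

Set $I=[0,\infty)$ if $1/\tau\in L^1_0$, and $I=(0,\infty)$ otherwise. In the second case
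\eqref{as:zero} forces $\gamma>0$, hence $\kappa(\{0\},y)=0$. So in both cases the measures
$\kappa(\cdot,y)$ are carried by $I$, and $1/\tau$ is locally integrable on $I$. Define
\[m(dx)=\frac{\beta(x)}{\tau(x)}\,dx,\qquad\ip fh=\int fh\,dm.\]
The measure $m$ is finite on bounded sets, has support $[b,\infty)$, and has infinite mass by
\eqref{as:inf}. For $\lb\in\R$, $z,x\in I$ and $y>0$, let
\[E_\lb(z,x)=\one_{z\le x}\exp\Bigl(-\int_z^x\frac{\lb+\beta}{\tau}\Bigr),\qquad
G_\lb(y,x)=2\int E_\lb(z,x)\,\kappa(dz,y).\]
On nonnegative functions we consider the operators
\begin{gather*}
P_\lb f(z)=\int E_\lb(z,x)f(x)\,m(dx),\qquad
\G_\lb f(y)=\int G_\lb(y,x)f(x)\,m(dx)=2KP_\lb f(y),\\
\G_\lb^*v(x)=\int v(y)G_\lb(y,x)\,m(dy)=\int E_\lb(z,x)\,\mu_v(dz),\qquad
\mu_v:=2\int\kappa(\cdot,y)v(y)\,m(dy).
\end{gather*}
By Tonelli's theorem, $\ip{\G_\lb^*v}f=\ip v{\G_\lb f}$. When $v=\tau\U$, the measure $\mu_v$ is
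the right-hand side of the direct equation.

For $\lb\ge0$ we have $0\le G_\lb\le2$, and $G_\lb(y,x)$ is continuous and nonincreasing in $\lb$.
Since $m$ has infinite mass, $P_01=1$. By dominated convergence,
\begin{equation}\label{eq:mass}
\G_\lb1(y)\text{ decreases continuously from $2$ to $0$ as $\lb$ goes from $0$ to $\infty$.}
\end{equation}
Let $\lb<\lb'$ with $\lb'\ge0$. Then $G_{\lb'}\le G_\lb$, strictly on $\{y<x\}$. If one of the
functions $f,h\ge0$ is positive $m$-a.e.\ and the other is not $m$-null, then $f(y)h(x)>0$ on a
subset of $\{y<x\}$ of positive $m\otimes m$ measure. For such functions, therefore,
\begin{equation}\label{eq:strict}
\ip f{\G_{\lb'}h}<\ip f{\G_\lb h}\qquad\text{whenever the left-hand side is finite.}
\end{equation}

\begin{lemma}[Integral form]\label{lm:int}
Let $\lb>0$, $\U\ge0$ and $v=\tau\U$.
\begin{enumerate}
\item[(i)] If $\U\in L^1$ satisfies \eqref{eq:weak}, then $\beta\U\in L^1_{loc}(\R^+)$ and
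$v=\G_\lb^*v$ a.e.
\item[(ii)] If $v\in L^1(m)$ and $v=\G^*_\lb v$ a.e., then $\U\in L^1$ and \eqref{eq:weak} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $\beta\U\,dx$ and $\mu_v$ are finite on bounded sets. This is clear in (ii). In (i),
use a nonincreasing test function $\varphi$ equal to $1$ on $[0,R]$, for which
$2K\varphi-\varphi\ge K\varphi\ge\varphi$. Put $\ell=(\lb+\beta)/\tau$ and $u=\G_\lb^*v$. Since
$\int_z^x\ell(s)E_\lb(z,s)\,ds=1-E_\lb(z,x)$ for $z\le x$, Tonelli's theorem gives
\begin{equation}\label{eq:prim}
u(x)+\int_0^x\ell u=\mu_v([0,x]).
\end{equation}
On the other hand, \eqref{eq:weak} says that $v$, extended by zero to $x<0$, solves
$v'+\ell v=\mu_v$ in $\mathcal D'(\R)$. Equivalently, \eqref{eq:prim} holds a.e.\ with $v$ in place
of $u$. This proves (ii), with $\lb\int\U\le\mu_v(I)<\infty$. In case (i), $d=v-u$ satisfies
$d(x)=-\int_0^x\ell d$ a.e. Its absolutely continuous version has $d(0)=0$ and
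$(d^2)'=-2\ell d^2\le0$, so $d=0$.
\end{proof}

By \eqref{eq:prim}, $\tau\U(0^+)=\mu_v(\{0\})$. The boundary condition thus holds in the classical
sense, unless fragments of size zero are produced.

\begin{lemma}[Positivity]\label{lm:pos}
Let $\lb\ge0$, and let $f\ge0$ not be $m$-null. If $f=\G_\lb^*f$ $m$-a.e., then $\G^*_\lb f>0$ on
$(b/2,\infty)$. If $f=\G_\lb f$ $m$-a.e., then $\G_\lb f>0$ on $(0,\infty)$. In both cases $f>0$
$m$-a.e.
\end{lemma}

\begin{proof}
The probability $\kappa(\cdot,y)$ has mean $y/2$, so it charges $[0,y/2]$. Hence $G_\lb(y,x)>0$
for $x\ge y/2$. Let $S\subset[b,\infty)$ be the support of $f\,dm$. In the first case, put
$s=\inf S$. Then $\G_\lb^*f>0$ on $(s/2,\infty)$, so $s\le\max(b,s/2)$, which means $s=b$. In the
second case, put $s=\sup S>b$. Then $\G_\lb f>0$ on $(0,2s)$, so $S\supset[b,2s)$, which means
$s=\infty$.
\end{proof}

From now on we fix $\theta\in(2c,1)$ and write $w_k(x)=1+x^k$.

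\begin{lemma}[Moments]\label{lm:mom}
For each integer $k\ge2$ there are $A_k,C_k>0$ such that, for all $\lb\ge0$,
\begin{gather}
E_\lb(z,x)\le(z/x)^{k+1}\quad\text{for }A_k\le z\le x,\qquad\qquad
P_\lb w_k\le C_kw_k,\label{eq:tail}\\
\max\bigl(\G_\lb w_k,\ 2P_\lb Kw_k\bigr)\le\theta w_k+C_k\one_{[0,A_k]}.\label{eq:lyap}
\end{gather}
\end{lemma}

\begin{proof}
It suffices to treat $\lb=0$. Choose $N\ge k+1$ with $\frac{2cN}{N-k}<\theta$. By \eqref{as:inf}
there is $A>0$ such that $x\beta/\tau\ge N$ on $[A,\infty)$. With $\bar z=\max(z,A)$, we get
$E_0(z,x)\le(\bar z/x)^N$ for $x\ge\bar z$. The probability $E_0(z,x)\,m(dx)$ gives mass $E_0(z,t)$
to $(t,\infty)$ for $t\ge z$. Therefore
\[P_0(x^k)(z)\le\int_0^\infty kt^{k-1}\min\bigl(1,(\bar z/t)^N\bigr)\,dt
=\frac N{N-k}\,\bar z^k\le\frac N{N-k}(z^k+A^k).\]
By \eqref{as:kappa}, $K1=1$ and $K(x^k)\le cx^k$. So $2KP_0w_k$ and $2P_0Kw_k$ are both at most
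$\frac{2cN}{N-k}x^k$ plus a constant. The lemma follows for $A_k\ge A$ and $C_k$ large enough.
\end{proof}

\subsection{Existence of $\lb$ and $\U$}

Let
\[\cC=\Bigl\{v\in L^1(m):\ 0\le v\le2,\quad\ip v1=1,\quad
\ip v{w_k}\le\frac{C_k}{1-\theta}\ \text{ for }k=2,3,\dots\Bigr\}.\]
We enlarge the constants $C_k$ so that $\cC$ contains $\one_{[0,R]}$, where $m([0,R])=1$. The set
$\cC$ is closed and convex. By the Dunford--Pettis theorem it is weakly sequentially compact.

By \eqref{eq:mass} and \eqref{eq:strict}, for each $v\in\cC$ there is exactly one $\lb(v)>0$ such
that $\ip v{\G_{\lb(v)}1}=1$. Define
\[\Phi(v)=\G^*_{\lb(v)}v.\]
Then $\ip{\Phi(v)}1=1$ by the choice of $\lb(v)$, and $0\le\Phi(v)\le2$ because $G_\lb\le2$. By
\eqref{eq:lyap}, $\ip{\Phi(v)}{w_k}\le\theta\ip v{w_k}+C_k$. Hence $\Phi(\cC)\subset\cC$.

Suppose that $v_j\rightharpoonup v$ weakly in $\cC$. Let $\lb=\lb(v)$ and $0<\e<\lb$. The
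inequalities $\ip v{\G_{\lb+\e}1}<1<\ip v{\G_{\lb-\e}1}$ also hold for $v_j$ when $j$ is large. For
such $j$ we have $|\lb(v_j)-\lb|<\e$, so
\[\G^*_{\lb+\e}v_j(x)\le\Phi(v_j)(x)\le\G^*_{\lb-\e}v_j(x)\qquad\forall x\in I.\]
The kernels are bounded, so we may let $j\to\infty$ and then $\e\to0$. This gives
$\Phi(v_j)\to\Phi(v)$ pointwise. All these functions are probability densities for $m$, so the
convergence holds in $L^1(m)$ by Scheff\'e's lemma.

Thus $\Phi$ is continuous and $\Phi(\cC)$ is compact, for the norm topology. Schauder's theorem
gives $v\in\cC$ and $\lb=\lb(v)>0$ such that
\[v=\G_\lb^*v.\]
We choose the version of $v$ for which this holds at every point of $I$. By Lemma \ref{lm:int},
the function $\U=(v/\tau)/\int(v/\tau)$ solves the direct problem. By Lemma \ref{lm:pos}, $v>0$ on
$(b/2,\infty)$. The pair $(\lb,v)$ is fixed from now on.

\subsection{Estimates on $\U$}

\paragraph{\it First estimate: large sizes.}
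Let $\al\ge0$. Since $v\in\cC$, the measure $v\,dm$ has moments of all orders. So does $\mu_v$,
because $K(x^\al)\le x^\al$. For large $x$ we have $1\le x\beta/\tau$ and $1/\tau\le x^\nu$. As
$v\le2$ and $v/\tau\in L^1$, it follows that $x^\al v$ and $x^\al v/\tau$ are in $L^1(\R^+)$.
Consequently
\[(x^\al v)'=\al x^{\al-1}v-x^\al\frac{\lb+\beta}\tau\,v+x^\al\mu_v\]
is a finite measure on $(0,\infty)$, the first term being absent if $\al=0$. So $x^\al v$ belongs
to $BV(0,\infty)$, and in particular it is bounded.

The same formula shows that $x^\al v\in W^{1,1}$ if and only if $\mu_v$ has a density on
$(0,\infty)$. This is the case if, for each Lebesgue null set $Z\subset(0,\infty)$, one has
$\kappa(Z,y)=0$ for a.e.\ $y$. Kernels with a density have this property. So do self-similar
kernels, since $\int\kappa(Z,y)\,dy=\iint\one_Z(ty)\,dy\,\kappa_0(dt)=0$. This proves (a).

\paragraph{\it Second estimate: small sizes.}
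For $\e>0$, the number $M_\e=\sup_I v(x)(x+\e)^{-\gamma}$ is finite. Considering the cases
$x\le y$ and $x>y$ separately, we see from \eqref{as:zero} that
$\kappa([0,x],y)\le C_0\bigl(\frac{x+\e}{y+\e}\bigr)^\gamma$. Since $v(x)\le\mu_v([0,x])$, we
obtain for every $\delta>0$
\[M_\e\le2C_0\int\frac{v(y)}{(y+\e)^\gamma}\,m(dy)
\le2C_0\,m([0,\delta])\,M_\e+2C_0\delta^{-\gamma}.\]
Fix $\delta$ with $2C_0\,m([0,\delta])\le1/2$ and let $\e\to0$. This gives
$v(x)\le4C_0(x/\delta)^\gamma$. Together with the first estimate, it shows that
$x^\al v\in L^1\cap L^\infty$ for all $\al\ge-\gamma$.

\subsection{Existence of $\phi$}\label{se:dual}

We drop the index $\lb$, and set $\|f\|=\sup_{x>0}f(x)/w_2(x)$ for $f\ge0$. Since $m([0,b])=0$, we
can choose $a>b$ such that $2\int_0^aw_2\,dm\le\theta$. Let $A=\max(a,A_2)$. For $z\in I$ with
$z\le A$, and for $x\ge a$, we have
\[v(x)=\int E(s,x)\,\mu_v(ds)\ge v(a)E(a,x)\ge v(a)E(a,A)\,E(z,x).\]
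The last inequality holds because $[a,x]\subset[a,A]\cup[z,x]$ when $z\le x$. Integrating against
$\kappa(dz,y)$, we find that $v$ dominates the kernel:
\[G(y,x)\le B\,v(x)\quad\text{for }y\le A,\ x\ge a,\qquad
\text{where }B=\frac2{v(a)E(a,A)}<\infty.\]
For $y\le A$ this gives $\G f(y)\le2\int_0^af\,dm+B\ip vf\le\theta\|f\|+B\ip vf$. For $y>A$,
\eqref{eq:lyap} gives $\G f(y)\le\theta\|f\|w_2(y)$. Therefore
\begin{equation}\label{eq:DF}
\|\G f\|\le\theta\|f\|+B\ip vf\qquad\forall f\ge0.
\end{equation}

The iterates $f_j=\G^j1$ satisfy $\ip v{f_j}=1$, because $\G^*v=v$. By \eqref{eq:DF} and induction,
$\|f_j\|\le1+B/(1-\theta)$. Let
\[g=\limsup_{j\to\infty}f_j,\qquad\text{so that }\|g\|<\infty.\]
Since $\G w_2$ and $\ip v{w_2}$ are finite, Fatou's lemma for upper limits gives $\G g\ge g$ and
$\ip vg\ge1$. But $\ip v{\G g-g}=0$ and $v>0$ $m$-a.e. Hence $\G g=g$ $m$-a.e., and $g>0$
$m$-a.e.\ by Lemma \ref{lm:pos}.

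Now set $\phi=2Pg$. By \eqref{eq:tail}, $0<\phi\le2C_2\|g\|w_2$ on $I$. Moreover $K\phi=\G g$, so
$\beta K\phi=\beta g$ a.e. With $\Lambda(x)=\int_1^x(\lb+\beta)/\tau$, the definition reads
\[\phi(z)=2e^{\Lambda(z)}\int_z^\infty e^{-\Lambda}g\,dm.\]
Thus $\phi$ is locally absolutely continuous on $I$, and almost everywhere
\[\tau\phi'=(\lb+\beta)\phi-2\beta g=(\lb+\beta)\phi-2\beta K\phi.\]
This is the dual equation. It also gives $|\tau\phi'|\le C(1+\beta)w_2$, and hence (b). Finally
$0<\int\phi\,\U<\infty$ by the first estimate, and we rescale $g$ so that $\int\phi\,\U=1$.

\subsection{Uniqueness}

\begin{lemma}[Simplicity]\label{lm:simple}
Let $f\ge0$ be finite $m$-a.e. If $\G_\lb f\le f$, then $f$ is a multiple of $g$. If
$\G_\lb^*f\le f$, then $f$ is a multiple of $v$. All relations are understood $m$-a.e.
\end{lemma}

\begin{proof}
The kernel $\Pi(y,dx)=G_\lb(y,x)g(x)\,m(dx)/g(y)$ is a probability for $m$-a.e.\ $y$, and it leaves
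the finite measure $vg\,dm$ invariant. If $\G_\lb f\le f$, then $r=f/g$ satisfies $\Pi r\le r$.
With $H(s)=s/(1+s)$, Jensen's inequality gives
\[\Pi(H(r))\le H(\Pi r)\le H(r).\]
The two ends have the same finite integral against $vg\,dm$, so equality holds throughout. As $H$
is strictly concave and increasing, for $m$-a.e.\ $y$ we have $r=r(y)$ almost surely for
$\Pi(y,\cdot)$. Hence $r(x)=r(y)$ for $m\otimes m$-a.e.\ pair with $y<x$, and by symmetry for a.e.\
pair. So $r$ is constant. For the second statement, exchange $v$ with $g$ and the two variables of
$G_\lb$.
\end{proof}

Let $(\lb_1,\U_1,\phi_1)$ be any solution of \eqref{eq:eigen}, with $\lb_1\in\R$. Put
$v_1=\tau\U_1$ and $g_1=K\phi_1$. The dual equation shows that $g_1$ is locally $m$-integrable on
$(0,\infty)$, and integrating it gives
\begin{equation}\label{eq:duh}
\phi_1(z)=E_{\lb_1}(z,R)\,\phi_1(R)+2\int_z^RE_{\lb_1}(z,x)\,g_1(x)\,m(dx),
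\qquad z\in I,\ z<R.
\end{equation}
When $0\in I$, the case $z=0$ is obtained by letting $z\to0$. In particular
$\phi_1\ge2P_{\lb_1}g_1$, so $g_1\ge\G_{\lb_1}g_1$. Also, $g_1$ is not $m$-null: otherwise
\eqref{eq:duh} and $\phi_1\not\equiv0$ would give $\phi_1>0$ on $I$, hence $g_1>0$.

\paragraph{\it First case: $\lb_1\le\lb$.}
We have $g_1\ge\G_{\lb_1}g_1\ge\G_\lb g_1$. By Lemma \ref{lm:simple}, $g_1=tg$ $m$-a.e.\ for some
$t>0$. Both inequalities are then equalities $m$-a.e., and \eqref{eq:strict} with $f=v$ gives
$\lb_1=\lb$. Letting $R\to\infty$ in \eqref{eq:duh}, we find $\phi_1=t\phi+se^\Lambda$ for some
$s\ge0$. Applying $K$ shows that $s=0$.

By Lemma \ref{lm:int}, $v_1=\G_\lb^*v_1$ a.e. By Lemma \ref{lm:simple}, $v_1=t'v$ $m$-a.e.\ for
some $t'$, and so $v_1=t'\G_\lb^*v=t'v$ Lebesgue-a.e. The normalizations give $\U_1=\U$ and
$\phi_1=\phi$.

\paragraph{\it Second case: $\lb_1>\lb$.}
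We show that both conditions in (c) fail. By Lemma \ref{lm:int}, $v_1=\G^*_{\lb_1}v_1$ a.e., so
$v_1$ is not $m$-null. If $\int x^2\beta\U_1$ were finite, then $\ip{v_1}g$ would be finite, and
\eqref{eq:strict} would give
\[\ip{v_1}g=\ip{v_1}{\G_{\lb_1}g}<\ip{v_1}{\G_\lb g}=\ip{v_1}g.\]
Hence $\int x^2\beta\U_1=\infty$. Since $\beta\in\mathcal P$ and $\beta\U_1\in L^1_{loc}(\R^+)$,
there is an integer $k\ge2$ with $\int x^k\U_1=\infty$. As $\int\phi_1\U_1=1$, there is a sequence
$R_j\to\infty$ such that $\phi_1(R_j)\le R_j^k$.

Suppose now that $\phi_1$ is bounded near $0$, so that $M_j=\sup_{[0,R_j]}\phi_1/w_k$ is finite.
On $(0,R_j]$ we have $g_1\le M_jKw_k$. So \eqref{eq:duh} and Lemma \ref{lm:mom} give
\[\phi_1(z)\le\frac{z^{k+1}}{R_j}+\theta M_jw_k(z)\qquad\text{for }A_k<z\le R_j.\]
Thus $M_j\le\max(\sup_{[0,A_k]}\phi_1,\,1+\theta M_j)$, and $(M_j)$ is bounded. It follows that
$g_1\le Cw_k$, and so $\ip v{g_1}<\infty$. Moreover $E_{\lb_1}(z,R_j)\phi_1(R_j)\to0$ for each $z$
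by \eqref{eq:tail}, so \eqref{eq:duh} yields $g_1=\G_{\lb_1}g_1$. Then \eqref{eq:strict} gives
\[\ip v{g_1}=\ip v{\G_{\lb_1}g_1}<\ip v{\G_\lb g_1}=\ip v{g_1},\]
a contradiction. This proves (c) and completes the proof of Theorem \ref{th}. \qed

\section{Conclusion, Perspectives}\label{se:concl}

With respect to the measure $(\beta/\tau)\,dx$, the passage from one division to the next has a
kernel bounded by $2$, however rough the coefficients are. This is why no regularization is
needed. Existence then rests on two inequalities: the moment bound \eqref{eq:lyap} for $(\lb,\U)$,
and \eqref{eq:DF} for $\phi$. The eigenvalue is positive because the undiscounted operator doubles
the mass.

The argument counts generations rather than time. It is therefore unaffected by the oscillations
which occur for equal mitosis with $\tau(x)=x$, and for the same reason it gives no rate of
convergence for the evolution equation; for such rates see \cite{CGY,MS,VW}. It would be
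interesting to characterize the coefficients for which further solutions exist, as in the third
example. The proof above shows that their eigenvalues are always larger than $\lb$.

\bigskip
\noindent{\LARGE\bf Appendix}
\appendix

\section{A second solution}

Take $\kappa(\cdot,y)=\delta_{y/2}$, and set
\[J(x)=\frac x{(1+x)(1+2x)},\qquad\sigma(x)=\frac1x+\frac1{(1+x)^2},\qquad
\rho=\frac\sigma J=\frac1{x^2}+\frac4x+2+\frac1{1+x}.\]
Since $J=\frac1{1+x}-\frac1{1+2x}$, we have $J'(x)+\sigma(x)=2\sigma(2x)$. Define the rates by
\[\frac\beta\tau=\rho\,e^{-1/x},\qquad\qquad
\frac1\tau=\frac1x-\frac1{x^2}+\rho\,(1-e^{-1/x}).\]
From $1-e^{-1/x}\ge\frac1{1+x}$ and $\rho\ge\frac{(1+x)(1+2x)}{x^2}$ we get $x/\tau\ge3$. Moreover
$x/\tau$ tends to $5$ at the origin and to $3$ at infinity. So $\tau/x$ lies between two positive
constants. The function $\beta/\tau$ is positive and bounded, and tends to $2$ at infinity. Hence
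\eqref{as:kappa}--\eqref{as:inf} hold with $c=1/4$, $b=0$, $C_0=2$ and $\gamma=1$.

Let $\phi_1(x)=xe^{1/x}$. By construction,
\[\frac{\phi_1'}{\phi_1}=\frac{1+\beta}\tau-\rho\qquad\text{and}\qquad
2\,\frac{\beta(x)}{\tau(x)}\,\phi_1(x/2)=\rho(x)\phi_1(x).\]
So $\phi_1$ solves the dual equation with eigenvalue $1$. Next let $\U_1=J/(\tau\phi_1)$. Then
$\tau\U_1(0^+)=0$ and $\beta\U_1=\sigma e^{-2/x}/x$, and
\[(\tau\U_1)'+(1+\beta)\U_1=\frac{J'+\rho J}{\phi_1}=\frac{2\sigma(2x)}{\phi_1(x)}
=4\,(\beta\U_1)(2x).\]
This is the direct equation for equal mitosis with eigenvalue $1$. Both $\U_1$ and
$\phi_1\U_1=J/\tau$ are integrable on $\R^+$. After normalization, $(1,\U_1,\phi_1)$ is therefore a
solution of \eqref{eq:eigen}. It differs from the solution of Theorem \ref{th}, since $\phi_1$ is
unbounded near $0$.

\end{document}
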